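\documentclass{amsart}

\usepackage{amssymb, amsfonts, amsmath, amsthm}
\usepackage[margin=1.00 in]{geometry}
\usepackage{hyperref}

\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\QT}{\mathcal{QT}}
\newcommand{\PoM}{\mathcal{P}^1\mathcal{M}}
\newcommand{\QoM}{\mathcal{Q}^1\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ol}{\mathcal{O}_\lambda}
\newcommand{\Fuu}{\mathcal{F}^{uu}(\lambda)}
\newcommand{\Defl}{\mathcal{D}}
\newcommand{\sing}{\underline{\kappa}}
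\newcommand{\tlambda}{\widetilde{\lambda}}
\newcommand{\hlambda}{\widehat{\lambda}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\hX}{\widehat{X}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Conjugating earthquake flow to horocycle flow]
{A short proof that the orthogeodesic foliation\\ conjugates earthquake flow to horocycle flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calderon and Farre extended Mirzakhani's conjugacy between the earthquake and horocycle flows to a bijection by showing that, for every measured lamination, the orthogeodesic foliation parametrizes Teichm\"uller space. We give a short proof of this theorem that uses no shear coordinates, train tracks, or arc complexes. The main tool is the equation $u''=u$, which the hyperbolic tangent of the distance to the lamination satisfies along the horizontal separatrices. A maximum principle then gives injectivity, and convexity gives properness.
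\end{abstract}

\maketitle

\section{Main results}

\subsection{Earthquake and horocycle flow}
Let $S$ be a closed oriented surface of genus at least $2$. We consider two flows over its moduli space. The \emph{horocycle flow} acts on the space $\QoM$ of unit-area holomorphic quadratic differentials, by applying
$h_t=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$
to their flat charts. The \emph{earthquake flow} acts on the space $\PoM$ of pairs $(X,\lambda)$, where $X$ is a hyperbolic surface and $\lambda$ is a measured lamination of length $\ell_X(\lambda)=1$. It replaces $X$ by the result $\Eq_{t\lambda}(X)$ of the earthquake along $t\lambda$. Our earthquakes move to the right when $t>0$.

Mirzakhani \cite{Mir} constructed a conjugacy between these flows on the full-measure set where $\lambda$ is maximal. The purpose of this article is to give a short proof of the following theorem of Calderon and Farre.

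\begin{maintheorem}[{\cite[Theorem A]{CF}}]\label{main:conj}
There is a bijection $\cO:\PoM\to\QoM$ that takes the earthquake flow to the horocycle flow and agrees with Mirzakhani's map where the latter is defined.
\end{maintheorem}

The same proof gives their refinement for strata. For $\sing=(\kappa_1,\dots,\kappa_n)$, let $\PoM^{\mathrm{reg}}(\sing)$ consist of the pairs for which $X\setminus\lambda$ is a union of regular ideal polygons with $\kappa_1+2,\dots,\kappa_n+2$ sides. Let $\QoM^{\mathrm{nsc}}(\sing)$ consist of the differentials with zeros of orders $\sing$ and no horizontal saddle connection. A regular pair has a horocyclic foliation in the sense of Thurston \cite{Th_stretch}. A \emph{generalized stretch line} is a path $(X_t,e^{-t}\lambda)$ of regular pairs along which this measured foliation is scaled by $e^t$.

\begin{maintheorem}[{\cite[Theorem B and \S15.3]{CF}}]\label{main:strata}
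The map $\cO$ carries $\PoM^{\mathrm{reg}}(\sing)$ bijectively onto $\QoM^{\mathrm{nsc}}(\sing)$ for each $\sing$, conjugating the two flows there. It takes generalized stretch lines to Teichm\"uller geodesics, and these lines are unit-speed geodesics of Thurston's Lipschitz metric.
\end{maintheorem}

\subsection{The orthogeodesic foliation map}
Both theorems follow from a statement about a single lamination. We identify measured laminations with measured foliations, and exclude the zero element from $\ML(S)=\MF(S)$. Let $\MF(\lambda)$ be the set of $\eta$ that \emph{bind} with $\lambda$, meaning that $i(\eta,\mu)+i(\lambda,\mu)>0$ for all $\mu\in\ML(S)$. Each such $\eta$ is the vertical foliation of a unique marked quadratic differential $q(\eta,\lambda)$ with horizontal foliation $\lambda$ (Theorem \ref{thm:GM}).

For $X$ in the Teichm\"uller space $\T(S)$, the fibers of the nearest-point projection to $\lambda$ fit together into the \emph{orthogeodesic foliation} $\Ol(X)$. Its transverse measure is length along $\lambda$. We give the construction in Section \ref{sec:ortho}.

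\begin{maintheorem}[{\cite[Theorem D]{CF}}]\label{main:homeo}
For every $\lambda\in\ML(S)$, the map $\Ol:\T(S)\to\MF(\lambda)$ is a homeomorphism. It satisfies $\cO_{f\lambda}(fX)=f\Ol(X)$ for all $f\in\Mod(S)$, and
\[ q\big(\Ol(\Eq_{t\lambda}(X)),\lambda\big)=h_t\,q\big(\Ol(X),\lambda\big)\quad\text{for all }t\in\RR. \]
\end{maintheorem}

\section{About the proof}\label{sec:about}

We rely on three classical theorems about quadratic differentials, none of which involves hyperbolic geometry. Let $\QT(S)$ be the bundle of nonzero holomorphic quadratic differentials over $\T(S)$, and let $\Fuu$ be the set of those with horizontal foliation $\lambda$.

\begin{theorem}[{\cite[Theorem 3.1]{GM}}]\label{thm:GM}
Taking vertical and horizontal foliations is a $\Mod(S)$-equivariant homeomorphism from $\QT(S)$ onto the space of binding pairs. In particular, $\Fuu\cong\MF(\lambda)$.
\end{theorem}

\begin{theorem}[\cite{HM}]\label{thm:HM}
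The projection $\Fuu\to\T(S)$ is a homeomorphism.
\end{theorem}

\begin{theorem}[{\cite[Lemma 5.1]{Min}, \cite[Theorem 5.1]{GM}}]\label{thm:Minsky}
On a marked Riemann surface $Z$, extremal length satisfies
$i(\xi,\mu)^2\le\Ext_Z(\xi)\Ext_Z(\mu)$
for all $\xi,\mu\in\MF(S)$. Equality holds for the vertical and horizontal foliations of a holomorphic quadratic differential on $Z$. For each $\xi$, it holds for exactly one projective class of $\mu$.
\end{theorem}

As in \cite{CF}, the global conjugacy is assembled one lamination at a time.

\begin{proof}[Proof of Theorem \ref{main:conj}, given Theorem \ref{main:homeo}]
Set $\cO(X,\lambda)=q(\Ol(X),\lambda)$. By Theorems \ref{main:homeo} and \ref{thm:GM}, this is a $\Mod(S)$-equivariant bijection $\T(S)\times\ML(S)\to\QT(S)$ that intertwines the flows. It takes length to area (Proposition \ref{prop:deflate}), so it descends to a bijection $\PoM\to\QoM$.

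Mirzakhani's map is defined in the same way from the horocyclic foliation. In an ideal triangle, or any regular ideal polygon, the horocyclic and orthogeodesic leaves join the same pairs of boundary points: those exchanged by the reflection symmetry of the spike containing them. Both foliations are measured by length along $\lambda$, so they are equivalent, and $\cO$ extends her map.
\end{proof}

\subsection{The radius function}
The original proof of Theorem \ref{main:homeo}, which is the only one we know of, identifies both $\T(S)$ and $\MF(\lambda)$ with a space of \emph{shear-shape cocycles}. This generalizes the treatment of maximal laminations by Thurston \cite{Th_stretch}, Bonahon \cite{Bon}, and Mirzakhani. It requires a cellulation of the Teichm\"uller spaces of crowned surfaces \cite[\S6]{CF} and a structure theory for the cocycles \cite[\S\S7--13]{CF}. Surjectivity is proved by constructing deformations of $X$ as infinite products of isometries and controlling their radius of convergence \cite[\S\S14--15]{CF}.

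We instead show directly that $\Ol$ is injective, proper, and continuous. Its target is a connected manifold of the right dimension by Theorem \ref{thm:HM}, so surjectivity follows from invariance of domain and no hyperbolic surface has to be constructed.

The flat surface $q(\Ol(X),\lambda)$ is obtained by collapsing $X\setminus\lambda$ onto its spine, which becomes the graph $\Gamma$ of horizontal separatrices. The information lost in this collapse is a single function on $\Gamma$, the distance $r$ to $\lambda$. With respect to flat arclength,
\[ (\tanh r)''=\tanh r. \]
This equation is used twice.
\begin{itemize}
\item Together with the fact that the angles at a vertex sum to $2\pi$, it gives a maximum principle. Hence $\Gamma$ determines $r$, and $\Ol$ is injective.
\item It makes $r$ convex. Hence the vertical midline of a flat rectangle of width $w$ has hyperbolic length at most $\Area(X)/w$, and $\Ol$ is proper.
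\end{itemize}
Continuity follows from Fatou's lemma and Theorem \ref{thm:Minsky}. For the conjugacy, we check to first order that the earthquake map descends to the map $h_t$ of flat surfaces.

\subsection{Earlier work}
No result of \cite{CF} is used below, but several ideas are borrowed. The orthogeodesic foliation and the deflation map come from \cite[\S5]{CF}, where the use of this foliation is attributed to a suggestion of Yi Huang; see also \cite{CDR}, and \cite{Monti} for deflation of grafted surfaces. The spine goes back to Bowditch and Epstein \cite{BE}. Lemma \ref{lem:glue} is a version of an argument of Bonahon \cite[Lemma 11]{Bon} that is also used in \cite[\S13.3]{CF}.

Lemma \ref{lem:radii} is the uniqueness half of a theorem of Luo \cite{Luo}, extended to crowned surfaces in \cite[Theorem 6.4]{CF}. When all edges are compact, it is also a case of the rigidity of generalized circle patterns, which Guo and Luo \cite{GL} prove variationally. Our proof is modeled on Thurston's uniqueness argument for circle packings \cite[Chapter 13]{Th_notes}. The existence half of these theorems is not needed.

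Area is used to bound the length of a single orthogeodesic arc in \cite[\S6]{CF}; Lemma \ref{lem:area} treats infinitely many arcs at once. The first-order estimate for earthquakes in Section \ref{sec:flows} is standard \cite{Ker, EM}, and \cite{Wright} gives a geometric account of the conjugacy in the maximal case.

\section{Outline of the paper}

Section \ref{sec:ortho} constructs the foliation and the associated flat surface. Section \ref{sec:inj} proves injectivity, and Section \ref{sec:homeo} proves properness and continuity. Section \ref{sec:flows} treats earthquakes and stretch lines, completing the proofs of Theorems \ref{main:homeo} and \ref{main:strata}.

We assume the basic theory of Teichm\"uller space and of measured laminations \cite{CB, CEG}. We use the following facts by name.
\begin{enumerate}
\item[(L1)] The support of $\lambda$ has zero area. Its closed leaves are isolated, finite in number, and exactly the atoms of the transverse measure.
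\item[(L2)] If disjoint geodesics of $\HH^2$ pass through points at distance $\delta\le1$, then their tangent lines at those points are at distance $O(\delta)$.
\item[(L3)] If hyperbolic metrics on $S$ converge smoothly, then the lengths of $\lambda$ converge. In the universal cover, the leaves for the limit metric are exactly the limits of leaves.
\end{enumerate}

\section{The orthogeodesic foliation}\label{sec:ortho}

In this section we fix $X$ and $\lambda$, construct $\Ol(X)$, and describe $q(\Ol(X),\lambda)$ as a quotient space. We identify $\tX$ with $\HH^2$ and pass freely between objects on $X$ and their lifts.

A \emph{region} is the closure of a component of $\HH^2\setminus\tlambda$. It is convex, and its boundary leaves form a locally finite family because they bound disjoint half-planes. For an oriented geodesic $g$, let $(x_g,\rho)$ be Fermi coordinates, in which the metric is $\cosh^2\!\rho\,dx_g^2+d\rho^2$. Thus $x_g$ is the arclength parameter of the projection to $g$, and $|dx_g|\le1$.

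\subsection{The spine}
Set $r(p)=d(p,\tlambda)$; this function is bounded since $X$ is compact. The \emph{spine} is the set of points with at least two nearest leaves, and its \emph{vertices} are the points with at least three. For $z$ in the spine, the shortest segments from $z$ to $\tlambda$ are the \emph{legs} at $z$, and their union is the \emph{rib} at $z$.

\begin{lemma}\label{lem:spine}
The spine of $X$ is a finite graph. Each edge is a geodesic segment between vertices or a geodesic ray from a vertex. Moreover:
\begin{enumerate}
\item Edges and legs alternate around each vertex $v$. Each half-edge $e$ at $v$ makes the same angle $\theta_e\in(0,\pi)$ with its two neighboring legs, so $\sum_e\theta_e=\pi$.
\item Parametrize an edge by arclength $x$ along either of its nearest leaves. Then $u=\tanh r$ satisfies $u''=u$. On a ray from $v$ we have $u(x)=u(v)e^{-x}$.
\item Each region is tiled by \emph{strips} $\{0\le\rho\le r(x)\}$, one on each side of each edge in it. These are glued along the edges and along the legs at vertices.
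\end{enumerate}
\end{lemma}

\begin{proof}
In a region, the spine is the Voronoi diagram of a locally finite family of disjoint geodesics. The points equidistant from two of them, $g$ and $g'$, form a geodesic disjoint from both: the axis of the reflection exchanging them. The spine is therefore a locally finite geodesic graph in the interior of the region, and the reflection shows that $g$ and $g'$ induce the same parameter on an edge between them. Near a vertex only its nearest leaves matter, and their axes bisect the angles between the legs. This proves (1).

In the hyperboloid model, the point with Fermi coordinates $(x,\rho)$ is $(\cosh\rho\cosh x,\cosh\rho\sinh x,\sinh\rho)$, and geodesics are cut out by linear equations. A geodesic disjoint from $g$ is therefore a graph $\tanh\rho=Ae^x+Be^{-x}$, so $u''=u$. Since $0<u\le\tanh(\max r)<1$ on an edge, an end of an edge either is a vertex or has $x$ unbounded. No positive bounded solution of $u''=u$ is defined on all of $\RR$, and those on $[0,\infty)$ are multiples of $e^{-x}$. This proves (2) and the description of the edges.

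Follow the perpendicular from a point of a boundary leaf into the region. That leaf remains the only nearest leaf until the perpendicular meets the spine, which it must do because $r$ is bounded. This proves (3).

Finally, each nearest leaf of a vertex $v$ subtends the visual angle $2\alpha$ at $v$, where $\cos\alpha=\tanh r(v)$. At least three such sectors are disjoint, so $\alpha\le\pi/3$. The vertices thus lie in the compact subset $\{\tanh r\ge1/2\}$ of $X\setminus\lambda$, and so are finite in number.
\end{proof}

Near a point of $X\setminus\lambda$ off the spine, set $x=x_g$, where $g$ is the nearest leaf. Near an interior point of an edge, extend the parameter $x$ of the edge to be constant on ribs. These local functions are Lipschitz and are well defined up to sign and an additive constant.

\subsection{Crossing the lamination}
We next extend $x$ across $\lambda$. The error term in \eqref{eq:taylor} is what we will need for earthquakes.

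\begin{lemma}\label{lem:chart}
Each point of $\tlambda$ has a neighborhood with bi-Lipschitz coordinates $(x,\tau)$, ranging over a rectangle, with the following properties. The leaves are the lines $\tau=\mathrm{const}$ for $\tau$ in a closed set of measure zero, and $x$ is arclength along each of them. Off $\tlambda$, the function $x$ is locally the one defined above. If $p$ lies on a leaf $g$, oriented by $x$, and $p'$ is any point of the neighborhood, then
\begin{equation}\label{eq:taylor}
x(p')-x(p)=x_g(p')-x_g(p)+O\big(d(p,p')^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $U$ be a small ball about the given point that contains no vertex. By (L2), the leaves passing near $U$ are nearly parallel, and we orient them coherently. For $p'\in U$, let $\omega_{p'}$ be the value of $dx_{g'}$ at $p'$, where $g'$ is a nearest leaf of $p'$. On an edge there are two choices of $g'$. They agree on vectors tangent to the edge: up to sign by the reflection, and in sign because the edge is nearly parallel to both leaves by (L2). So $\omega$ has well-defined integrals along Lipschitz paths, and off $\tlambda$ it has $x$ as a local primitive.

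If $p\in U$ lies on a leaf $g$, then a nearest leaf of $p'$ passes within $2d(p,p')$ of $p$. By (L2),
\begin{equation}\label{eq:omega}
|\omega-dx_g|=O\big(d(p,p')\big)\quad\text{at }p'.
\end{equation}

We now repeat Goursat's argument. In the Klein model, cut a triangle $\Delta\subset U$ into $n^2$ congruent Euclidean triangles. The integral of $\omega$ around a small triangle that misses $\tlambda$ is zero. Around one that meets $\tlambda$ it is $O(n^{-2})$, by \eqref{eq:omega} and the exactness of $dx_g$. There are $o(n^2)$ of the latter, because $\tlambda$ is closed and has zero area. Hence $\int_{\partial\Delta}\omega=0$, and there is a function $x$ on $U$ with $x(p')-x(p)=\int_{[p,p']}\omega$ for all $p,p'$. It is $1$-Lipschitz, it is arclength along leaves, and \eqref{eq:taylor} follows from \eqref{eq:omega}.

By (L2), the unit tangent field of the leaves extends to a Lipschitz vector field on $U$. Flowing for time $s$ from a transversal with parameter $\tau$ gives bi-Lipschitz coordinates $(s,\tau)$ near our point. In these coordinates $\tlambda=\{\tau\in K\}$, where $K$ is null by (L1). On a smaller neighborhood, $x$ increases at rate at least $1/2$ along the flow lines, by \eqref{eq:omega}. Therefore $(x,\tau)$ are also bi-Lipschitz coordinates.
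\end{proof}

The level sets of the local functions $x$, with the transverse measure $|dx|$, form the \emph{orthogeodesic foliation} $\Ol(X)$. It has a $k$-pronged singularity at each vertex of valence $k$. The construction involves no choices, which gives the equivariance in Theorem \ref{main:homeo}.

A \emph{vertical arc} is a compact arc in a leaf of $\Ol(X)$ that contains no vertex. By Lemma \ref{lem:chart}, it is rectifiable and meets $\lambda$ in a set of length zero. Hence a vertical arc $\sigma$ with endpoints on $\lambda$ has length
\begin{equation}\label{eq:vertical}
\ell_X(\sigma)=\sum_z 2r(z),
\end{equation}
where $z$ runs over the points at which $\sigma$ crosses the spine.

\subsection{Deflation}
We now collapse the ribs. Closed leaves must first be thickened, so that they become cylinders in the quotient.

\begin{construction}
Let $\hX$ be obtained from $X$ by replacing each closed leaf of weight $a$ with a Euclidean cylinder of height $a$. Regard the circles of these cylinders as leaves, with Lebesgue transverse measure, and call the resulting lamination $\hlambda$. We pull back $x$ under the map $\hX\to X$ that collapses the cylinders, and speak of vertical arcs in $\hX$ accordingly.

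The measure of $\hlambda$ has full support and no atoms. It is therefore locally $|dy|$ for a continuous function $y$ that is constant on leaves and regions and monotone along vertical arcs. We always choose signs so that the directions of increasing $x$ and $y$ are positively oriented. No leaf of $\hlambda$ is isolated, so the ribs are pairwise disjoint embedded trees in $\hX$. The \emph{deflation} $\Defl:\hX\to Z$ is the quotient map that collapses each rib to a point.
\end{construction}

\begin{proposition}\label{prop:deflate}
The functions $(x,y)$ descend to the flat charts of a quadratic differential $q$ on $Z$, and $\Defl$ is an orientation-preserving homotopy equivalence. Moreover:
\begin{enumerate}
\item $\Defl$ maps the spine bijectively to the union $\Gamma$ of the horizontal separatrices of $q$, taking $x$ to flat arclength. A vertex of valence $k$ becomes a zero of order $k-2$. The inserted cylinders become the maximal horizontal cylinders.
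\item $q$ has vertical foliation $\Ol(X)$, horizontal foliation $\lambda$, and area $\ell_X(\lambda)$.
\end{enumerate}
In particular, $\Ol(X)\in\MF(\lambda)$ and $i(\Ol(X),\lambda)=\ell_X(\lambda)$.
\end{proposition}

\begin{proof}
A fiber of $\Defl$ that contains no vertex is a point or a vertical arc. Prolong it slightly at both ends to a vertical arc whose endpoints lie on leaves that bound no region. This is possible because there are only countably many boundary leaves and the measure has no atoms. Sliding the endpoints a short way along their leaves sweeps out a box foliated by vertical arcs.

Each leaf of $\hlambda$ that meets the box crosses it from side to side, so $y$ has the same range on all of these arcs. Two points of a vertical arc have the same value of $y$ exactly when no leaf passes strictly between them, that is, when they lie in the same fiber. So $(x,y)$ maps the box onto a Euclidean rectangle and has the same fibers as $\Defl$. This gives a chart on $Z$, and the transition maps are of the form $z\mapsto\pm z+c$.

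For the rib at a vertex of valence $k$, prolong all $k$ legs in the same way and use one box between each pair of consecutive legs. The result is $k$ rectangles glued cyclically along halves of their vertical sides, which is a cone point of angle $k\pi$. All of these neighborhoods are unions of fibers and can be taken arbitrarily thin, so $Z$ is Hausdorff. Thus $Z$ is a closed half-translation surface. A continuous surjection of closed surfaces whose fibers are points or finite trees is a homotopy equivalence \cite{Smale}, and $\Defl$ preserves orientation by our choice of signs.

The spine meets each rib once, and the $k$ edges at a vertex map to the $k$ horizontal separatrices at the corresponding cone point. A closed horizontal leaf disjoint from $\Gamma$ lifts to a closed leaf of $\hlambda$, and so comes from an inserted cylinder. The boundaries of these cylinders map into $\Gamma$. This proves (1).

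Stretching collars of the closed leaves along perpendiculars gives a homeomorphism $X\to\hX$ that preserves $x$. So for a closed curve $\gamma$, the number $i(\gamma,\Ol(X))$ is the infimum of the total variation of $x$ over loops in $\hX$ homotopic to $\gamma$. Likewise $i(\gamma,\lambda)$ is the infimum of the total variation of $y$. Since $\Defl$ preserves both variations, the corresponding infima on $Z$ are no larger.

Conversely, call a loop in $Z$ a \emph{staircase} if it misses the zeros and alternates between finitely many horizontal and vertical segments, the horizontal ones being disjoint from $\Gamma$. As $\Gamma$ meets each vertical segment in a countable set, both infima on $Z$ can be computed using staircases. A staircase lifts to a loop of leaf segments and vertical arcs in $\hX$ with the same variations. So the infima agree, which identifies the two foliations of $q$. Finally, $x$ is arclength along leaves, so $\Area(q)=\iint dx\,dy=\ell_X(\lambda)$.
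\end{proof}

From now on we regard $r$ as a function on $\Gamma$. The legs at $z\in\Gamma$ correspond to the vertical directions at $z$.

\section{Recovering the hyperbolic metric}\label{sec:inj}

In this section we prove that $\Ol$ is injective. We first recover the regions from $q$, and then show that they can be assembled in only one way.

\subsection{A maximum principle}

\begin{lemma}\label{lem:radii}
If $\Ol(X_1)=\Ol(X_2)$, then the corresponding functions $r_1$ and $r_2$ on $\Gamma$ are equal.
\end{lemma}

\begin{proof}
Consider first a single surface. At each vertex define $\alpha(v)\in(0,\pi/2)$ by $\cos\alpha(v)=\tanh r(v)$, so that $\sin\alpha(v)=1/\cosh r(v)$. Let $e$ be a half-edge at $v$, parametrized by $x\ge0$. Its tangent vector has components $(\cosh r,r')$ in the orthonormal Fermi frame, and the leg at $v$ points in the direction $(0,-1)$. Therefore
\[ \cot\theta_e=-\frac{r'(0)}{\cosh r(v)}=-\frac{u'(0)}{\sin\alpha(v)}. \]
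On a ray we have $u'(0)=-\cos\alpha(v)$, so $\theta_e=\alpha(v)$. On an edge of flat length $c$ ending at a vertex $w$, possibly equal to $v$, we have
\[ u(x)=\frac{\cos\alpha(v)\sinh(c-x)+\cos\alpha(w)\sinh x}{\sinh c}. \]
Hence $\theta_e=\Theta_c(\alpha(v),\alpha(w))$, where $\Theta_c:(0,\pi)^2\to(0,\pi)$ is defined by
\[ \cot\Theta_c(a,b)=\frac{\cosh c\,\cos a-\cos b}{\sinh c\,\sin a}. \]
Differentiating gives
\[ \partial_b\cot\Theta_c=\frac{\sin b}{\sinh c\,\sin a}>0
\qquad\text{and}\qquad
(\partial_a+\partial_b)\cot\Theta_c=\frac{\cos(a-b)-\cosh c}{\sinh c\,\sin^2a}<0. \]
So $\Theta_c$ decreases in $b$, and strictly increases when $a$ and $b$ increase by the same amount.

Now let $v$ be a vertex at which $\alpha_2-\alpha_1$ attains its maximum $m$, and suppose $m>0$. Note that $m<\pi/2$. For each compact edge from $v$ to $w$,
\[ \Theta_c\big(\alpha_2(v),\alpha_2(w)\big)\ge\Theta_c\big(\alpha_1(v)+m,\alpha_1(w)+m\big)>\Theta_c\big(\alpha_1(v),\alpha_1(w)\big). \]
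For each ray from $v$, the angles are $\alpha_2(v)>\alpha_1(v)$. Thus every angle $\theta_e$ at $v$ is strictly larger in $X_2$ than in $X_1$. This is impossible, because in both surfaces they sum to $\pi$. Hence $\alpha_2\le\alpha_1$, and by symmetry $\alpha_1=\alpha_2$. The formulas for $u$ then give $r_1=r_2$ on every edge.
\end{proof}

\subsection{Gluing along the lamination}
We allow a horizontal stretch in the next lemma, so that it also applies to Theorem \ref{main:strata}. Suppose that the differentials associated to $X_1$ and $X_2$ satisfy $q_2=\diag(L,1)\,q_1$ with $L\ge1$. Identify the two marked flat surfaces by this affine map, so that $r_1$ and $r_2$ are functions on the same graph $\Gamma$. Write $\lambda_i$ for the realization of $\lambda$ on $X_i$.

A point of $\hlambda_i$ is specified by a point of $Z\setminus\Gamma$, or by a point of $\Gamma$ together with a vertical direction. This gives a bijection $\hlambda_1\to\hlambda_2$. By Proposition \ref{prop:deflate}(1), it respects the inserted cylinders and their vertical segments. Working in the universal covers and collapsing the cylinders, we obtain a $\pi_1(S)$-equivariant bijection
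\[ \phi:\tlambda_1\to\tlambda_2. \]
It takes leaves to leaves and multiplies arclength along them by $L$.

\begin{lemma}\label{lem:glue}
Suppose that $r_2\le r_1$. If an extension $\phi:\tX_1\to\tX_2$ is $L$-Lipschitz on each region, then it is $L$-Lipschitz.
\end{lemma}

\begin{proof}
Let $p,p'\in\tlambda_1$ lie in a chart from Lemma \ref{lem:chart}, and let $p''$ be the point on the leaf of $p$ with $x(p'')=x(p')$. The leaf segment from $p$ to $p''$ and the vertical arc from $p''$ to $p'$ both have length $O(d(p,p'))$. The map $\phi$ multiplies the length of the segment by $L$. The points $\phi(p'')$ and $\phi(p')$ are joined by a vertical arc made of the corresponding ribs, and by \eqref{eq:vertical} this arc is no longer than the original. Thus $d(\phi(p),\phi(p'))=O(d(p,p'))$.

For two arbitrary points of a small ball in the chart, cut the geodesic between them at its first and last points on $\tlambda_1$, if there are any. The outer pieces lie in regions, so the same estimate holds. Hence $\phi$ is locally Lipschitz. Since $\tlambda_1$ has zero area, the derivative of $\phi$ has norm at most $L$ almost everywhere, and the lemma follows.
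\end{proof}

\begin{proposition}\label{prop:inj}
The map $\Ol$ is injective.
\end{proposition}

\begin{proof}
Suppose $\Ol(X_1)=\Ol(X_2)$, so that $q_1=q_2$ by Theorem \ref{thm:GM} and $r_1=r_2$ by Lemma \ref{lem:radii}. By Lemma \ref{lem:spine}(3), corresponding regions are built from the same strips, glued in the pattern given by the cyclic orders at the vertices of $\Gamma$. So $\phi$ extends to an equivariant bijection $\tX_1\to\tX_2$ that is an isometry on each region. By Lemma \ref{lem:glue}, both $\phi$ and $\phi^{-1}$ are $1$-Lipschitz. Thus $\phi$ is an equivariant isometry, and $X_1=X_2$ in $\T(S)$.
\end{proof}

\section{The orthogeodesic foliation map is a homeomorphism}\label{sec:homeo}

We now prove properness and continuity, and deduce the first assertion of Theorem \ref{main:homeo}.

\subsection{Properness}
Horizontal segments of $q$ have the same length in $X$. The following lemma bounds the hyperbolic length \eqref{eq:vertical} of vertical ones.

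\begin{lemma}\label{lem:area}
Let $\sigma$ be the vertical midline of an embedded rectangle in $q$ that has horizontal width $w$ and contains no zero. Then
\[ \sum_{z\in\sigma\cap\Gamma}2r(z)\le\frac{2\pi|\chi(S)|}{w}. \]
\end{lemma}

\begin{proof}
Each $z\in\sigma\cap\Gamma$ is the midpoint of a segment $I_z$ of length $w$ that crosses the rectangle and lies in an edge of $\Gamma$. On it $u''=u>0$, and $\tanh^{-1}$ is increasing and convex on $(0,1)$, so $r$ is convex. The parts of the two strips lying over $I_z$ therefore have total hyperbolic area
\[ 2\int_{I_z}\sinh r\,dx\ge2\int_{I_z}r\,dx\ge2w\,r(z). \]
For different $z$ these pieces have disjoint interiors in $X$, whose area is $2\pi|\chi(S)|$.
\end{proof}

\begin{proposition}\label{prop:proper}
If $\Ol(X_n)$ converges in $\MF(\lambda)$, then $\{X_n\}$ is relatively compact in $\T(S)$.
\end{proposition}

\begin{proof}
It suffices to bound $\ell_{X_n}(\gamma)$ for each closed curve $\gamma$. By Theorem \ref{thm:GM}, the associated differentials $q_n$ converge to some $q$. Represent them by smoothly converging tensors on $S$, so that their flat charts converge away from the zeros of $q$.

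Choose a smooth loop homotopic to $\gamma$ that misses the zeros of $q$. For some $w>0$, each of its points is the center of an embedded coordinate square of side $4w$ without zeros. Cut the loop into $m$ arcs of $q$-length less than $w$. For large $n$, these arcs have $q_n$-length less than $w$, and their endpoints are centers of embedded $q_n$-squares of side $3w$ without zeros. This remains true after we perturb the loop to move these endpoints off the horizontal separatrices of $q_n$.

Inside the square centered at its initial point, replace each arc by a horizontal segment followed by a vertical one. This gives a staircase homotopic to $\gamma$. Each horizontal segment has length less than $w$, and each vertical segment is the midline of a rectangle of width $w$ in the square. Lift the staircase to $\hX_n$ and project it to $X_n$. By \eqref{eq:vertical} and Lemma \ref{lem:area},
\[ \ell_{X_n}(\gamma)\le m\left(w+\frac{2\pi|\chi(S)|}{w}\right).\qedhere \]
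\end{proof}

\subsection{Continuity}
The combinatorics of the spine can change under small deformations of $X$. We avoid tracking these changes by proving upper semicontinuity and then applying Theorem \ref{thm:Minsky}.

For a tangent vector $V$ at $p\in\tX$, set $N_X(V)=\max|dx_g(V)|$, the maximum being over the nearest leaves $g$ of $p$. Along a Lipschitz path $c$ we have $|(x\circ c)'|=N_X(\dot c)$ almost everywhere. Indeed, this follows from \eqref{eq:taylor} on $\lambda$ and from the definition of $x$ elsewhere, since $\dot c$ is tangent to an edge at almost every time spent on it and vanishes at almost every time spent at a vertex. Lifted staircases are Lipschitz, so the proof of Proposition \ref{prop:deflate} gives
\begin{equation}\label{eq:inf}
i(\gamma,\Ol(X))=\inf_c\int N_X(\dot c),
\end{equation}
where $c$ runs over the Lipschitz loops homotopic to $\gamma$.

\begin{proposition}\label{prop:cont}
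The map $\Ol$ is continuous.
\end{proposition}

\begin{proof}
Let $X_n\to X$, represented by smoothly converging metrics on $S$, and set $\eta_n=\Ol(X_n)$ and $\eta=\Ol(X)$. By (L3), any limit of $X_n$-nearest leaves of a point is an $X$-nearest leaf of that point. Hence $\limsup N_{X_n}\le N_X$ pointwise. Also $N_{X_n}(V)$ is at most the $X_n$-length of $V$. Fatou's lemma and \eqref{eq:inf} now give
\[ \limsup_{n\to\infty}i(\gamma,\eta_n)\le i(\gamma,\eta) \]
for every simple closed curve $\gamma$. So $\{\eta_n\}$ is relatively compact in $\MF(S)\cup\{0\}$, and we must show that any subsequential limit $\xi$ equals $\eta$.

By density of weighted curves, $i(\xi,\mu)\le i(\eta,\mu)$ for all $\mu\in\MF(S)$. On the other hand,
\[ i(\xi,\lambda)=\lim\ell_{X_n}(\lambda)=\ell_X(\lambda)=i(\eta,\lambda)>0. \]
Take extremal lengths on the Riemann surface underlying $q(\eta,\lambda)$, and choose $\mu$ so that $(\xi,\mu)$ gives equality in Theorem \ref{thm:Minsky}. Then
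\[ \Ext(\xi)\Ext(\mu)=i(\xi,\mu)^2\le i(\eta,\mu)^2\le\Ext(\eta)\Ext(\mu), \]
so $\Ext(\xi)\le\Ext(\eta)$. Consequently
\[ i(\xi,\lambda)^2=i(\eta,\lambda)^2=\Ext(\eta)\Ext(\lambda)\ge\Ext(\xi)\Ext(\lambda). \]
Thus both $\xi$ and $\eta$ give equality with $\lambda$ in Theorem \ref{thm:Minsky}, and so they are proportional. They have the same intersection number with $\lambda$, so $\xi=\eta$.
\end{proof}

\begin{theorem}\label{thm:homeo}
The map $\Ol:\T(S)\to\MF(\lambda)$ is a homeomorphism.
\end{theorem}

\begin{proof}
By Theorems \ref{thm:GM} and \ref{thm:HM}, the target is a connected manifold of the same dimension as $\T(S)$. By Propositions \ref{prop:inj} and \ref{prop:cont} and invariance of domain, $\Ol$ is an open embedding. Its image is closed by Propositions \ref{prop:proper} and \ref{prop:cont}, and is therefore all of $\MF(\lambda)$.
\end{proof}

\section{Earthquakes and stretch lines}\label{sec:flows}

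It remains to identify the deformations of $X$ that correspond to upper-triangular matrices.

\subsection{Earthquakes}
Fix $t\in\RR$ and let $X_t=\Eq_{t\lambda}(X)$. Write $T_g^s$ for translation by $s$ along an oriented geodesic $g$. We recall the construction of the earthquake \cite{Ker, Th_EQ, EM}. It assigns an isometry $E_P:\tX\to\tX_t$, equivariantly, to each region or non-atomic leaf $P$ of $\tlambda$, with the following properties.
\begin{enumerate}
\item[(E1)] The restrictions $E_P|_P$ define a homeomorphism $E$ between the surfaces obtained by cutting $X$ and $X_t$ along the closed leaves. It takes $\lambda$ to $\lambda$ and preserves the transverse measure.
\item[(E2)] $E_P^{-1}E_{P'}$ is a limit of products $T_{g_1}^{tm_1}\cdots T_{g_n}^{tm_n}$. Here the $g_i$ are leaves weakly between $P$ and $P'$, oriented to the right as seen from $P$, and the weights $m_i\ge0$ add up to the transverse measure between $P$ and $P'$.
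\end{enumerate}

\begin{proof}[Proof of Theorem \ref{main:homeo}]
After Theorem \ref{thm:homeo}, only the assertion about flows remains. By (E2), the two sides of a closed leaf of weight $a$ are displaced by $ta$. So $E$ extends to a homeomorphism $E:\hX\to\hX_t$ that respects markings and is given by $(x,y)\mapsto(x+ty,y)$ on the inserted cylinders. It is an isometry on each region, so it takes ribs to ribs and descends to a homeomorphism $Z\to Z_t$. We claim that this map is $h_t$ in flat charts, up to translation.

Let $(x_t,y_t)$ be the local functions on $\hX_t$, with signs matched by $E$ to those of $(x,y)$. By (E1), the function $y_t\circ E-y$ is locally constant. We must show that the same holds, away from the vertices, for the continuous function
\[ f=x_t\circ E-x-ty. \]
This is clear on the regions and on the inserted cylinders. It therefore suffices to work in a small ball $U\subset\HH^2$ about a point of a non-atomic leaf. The implied constants below depend only on $U$ and $t$.

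Let $p,p'\in U$ lie on leaves $g,g'$, oriented by $x$. Set $\delta=d(p,p')$, and order the points so that $m=y(p')-y(p)\ge0$. In matrices, write $T_g^s=\exp(sA_g)$. Every leaf $g_i$ between $g$ and $g'$ meets $[p,p']$, so $A_{g_i}=A_g+O(\delta)$ by (L2). Hence
\[ T_{g_1}^{tm_1}\cdots T_{g_n}^{tm_n}=I+t\sum_i m_iA_{g_i}+O(m^2)=T_g^{tm}+O(m\delta+m^2). \]
By (E2), the same estimate holds for $E_g^{-1}E_{g'}$. In particular, $E$ takes coherently oriented leaves near $U$ to coherently oriented leaves, so the signs can be matched on all of $U$ at once.

Identify $\tX_t$ with $\tX$ by $E_g$. Then $E(p)=p$, and $E(p')$ is within $O(m\delta+m^2)$ of $T_g^{tm}(p')$. Therefore
\[ d(E(p),E(p'))=O(\delta+m)\qquad\text{and}\qquad x_g(E(p'))=x_g(p')+tm+O(m\delta+m^2). \]
Applying \eqref{eq:taylor} in $X$ and in $X_t$ and subtracting, we obtain
\begin{equation}\label{eq:quadratic}
f(p')-f(p)=O\big((\delta+m)^2\big).
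\end{equation}

Now parametrize any geodesic segment in $U$ by the sum $s$ of arclength and transverse measure. This parameter is continuous because there are no atoms in $U$. The function $f$ is constant on each subsegment whose interior misses $\tlambda$. Applying \eqref{eq:quadratic} to the first and last points of $\tlambda$ between parameters $s$ and $s'$ therefore gives $|f(s)-f(s')|=O(|s-s'|^2)$ for all $s$ and $s'$. So $f$ has derivative zero everywhere along the segment, and is constant on $U$.
\end{proof}

\subsection{Regular polygons and stretch lines}

\begin{proof}[Proof of Theorem \ref{main:strata}]
By Proposition \ref{prop:deflate}(1), the differential $\cO(X,\lambda)$ has no horizontal saddle connection exactly when every edge of the spine is a ray. In that case the spine of each region is a vertex with $k$ rays. By Lemma \ref{lem:spine}, the region consists of $2k$ congruent right triangles, each with one ideal vertex, and so is a regular ideal $k$-gon. Conversely, the spine of a regular ideal $k$-gon consists of $k$ rays from its center. The corresponding zero has order $k-2$, so the first assertion follows from Theorem \ref{main:conj}.

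For regular pairs the horocyclic and orthogeodesic foliations are equivalent, as noted in Section \ref{sec:about}. The generalized stretch lines are therefore exactly the preimages of the Teichm\"uller geodesics $t\mapsto q(e^t\eta,e^{-t}\lambda)$ that have no horizontal saddle connection.

Finally, let $X_1$ and $X_2$ lie on such a line, with $\Ol(X_2)=L\,\Ol(X_1)$ and $L\ge1$. The proof of Lemma \ref{lem:radii} shows that $\alpha(v)=\pi/k$ at the center of a $k$-gon. At $q_1$-distance $x$ along a ray we thus have
\[ \tanh r_2=\cos(\pi/k)\,e^{-Lx}\le\cos(\pi/k)\,e^{-x}=\tanh r_1. \]
Extend $\phi:\tlambda_1\to\tlambda_2$ over each polygon by Thurston's stretch map \cite[Proposition 2.2]{Th_stretch}, defined as follows. The horocycles through the feet of the central legs cut off $k$ spikes, each isometric to some set $\{0\le a\le a_0,\ b\ge1\}$ in the upper half-plane. Use $(a,b)\mapsto(a,b^L)$ on the spikes and the identity on the rest of the polygon. On a spike the derivative has singular values $L$ and $b^{1-L}\le1$, so this map is $L$-Lipschitz.

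By Lemma \ref{lem:glue}, we obtain an $L$-Lipschitz homeomorphism $X_1\to X_2$ that respects markings. No smaller constant is possible, because $\ell_{X_2}(\lambda)=L\,\ell_{X_1}(\lambda)$ by Proposition \ref{prop:deflate}. The Thurston distance from $X_1$ to $X_2$ is therefore $\log L$.
\end{proof}

\section{Further remarks}

\para{Coordinates}
Shear-shape cocycles give more than is needed for the theorems above. They provide explicit coordinates, together with stratified real-analytic and piecewise-integral-linear structures \cite[Theorem E]{CF}. Our argument bypasses these structures and does not reprove their properties.

\para{Varying the lamination}
The map $\cO$ is not continuous when $\lambda$ is allowed to vary, and its continuity properties are studied in \cite{CF2}. The estimate of Lemma \ref{lem:area} is uniform in $\lambda$. It would be interesting to know how much of that theory can be recovered by the methods of Section \ref{sec:homeo}.

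\end{document}
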